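\documentclass{article}

\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2.6cm,right=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Universal Graphs for Trees, Optimal up to a Linear Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s(n)$ be the least number of edges in an $n$-vertex graph that contains every $n$-vertex tree as a subgraph. The problem of determining $s(n)$ goes back to Chung and Graham (1978), and the best known bounds are $n\ln n-O(n)\le s(n)\le n\ln n+O(n\ln\ln n)$. We remove the factor $\ln\ln n$ and thus show that $s(n)=n\ln n+O(n)$. Our graph is an explicit hierarchy of blocks. Every level lends its vertices of large degree to the level below and repairs its own rounding errors, so that the losses of all levels form a convergent series.

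We also show that the analogous statement for bounded treewidth is false. For every $w\ge3$ there is $\varepsilon_w>0$ such that, for large $n$, a graph containing all $n$-vertex graphs of treewidth $w$ has at least $(w+\varepsilon_w)n\ln n$ edges. Hence the known lower bound $wn\ln(n/w)-O(wn)$ is not asymptotically tight for any fixed $w\ge3$.
\end{abstract}

\section{Introduction}

We call a graph \emph{universal} for a family of graphs if each member of the family is isomorphic to one of its subgraphs. This paper is about the least number $s(n)$ of edges in an $n$-vertex graph that is universal for the trees on $n$ vertices. Chung and Graham~\cite{CG78} raised the problem of determining $s(n)$ and proved that $s(n)\ge\frac12n\ln n-O(n)$. Their construction in~\cite{CG83}, corrected in~\cite{FHT,KKKW}, has $O(n\ln n)$ edges. Gy\H{o}ri, Li, Salia and Tompkins~\cite{GLST} raised the lower bound to $n\ln n-O(n)$. The leading constant in the upper bound was lowered to $14/(5\ln2)$ by Kaul, Kim, Kim and Wood~\cite{KKKW}, and then to $19/(6\ln 3)$ by Becker, Panagiotou and Pasch~\cite{BPP}, who conjectured that $s(n)/(n\ln n)$ converges. Very recently He, Salia and Tompkins~\cite{HST} proved this conjecture, with limit~$1$; see~\cite{CHL} for an extension to pseudoforests and hypergraphs. The bounds of~\cite{GLST} and~\cite{HST} read
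\[
n\ln n-O(n)\le s(n)\le n\ln n+O(n\ln\ln n).
\]
We show that the lower bound gives the correct order of the error term.

\begin{theorem}\label{thm:main}
As $n\to\infty$, $s(n)=n\ln n+O(n)$.
\end{theorem}

The lower bound of~\cite{GLST} holds for host graphs with any number of vertices. So Theorem~\ref{thm:main} also shows that additional vertices save at most $O(n)$ edges.

The closest earlier work is~\cite{HST}. There the tree is cut into components of polylogarithmic size, and these are distributed among the neighbourhoods of a core whose $i$-th vertex has degree about $n/i$. We use the same harmonic principle. To reach a linear error, however, we must apply it on all scales down to constant size, and a scheme that starts afresh on each scale loses $\Theta(n)$ edges every time. We arrange that the $j$-th scale loses only $O(n/j^2)$ edges. This rests on two ingredients. First, the neighbourhoods on consecutive scales are independent of each other, which allows each scale to borrow its most expensive vertices from the scale above. Second, each scale has a small absorbing graph, in the spirit of~\cite{RRS}, which takes up whatever is left of the tree and of the host. As a result, no step needs exact sizes.

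The constant that our proof gives for the linear term is enormous, and the following remains open.

\begin{problem}
Does $(s(n)-n\ln n)/n$ converge?
\end{problem}

It is natural to ask whether Theorem~\ref{thm:main} extends to tree-like graphs. A graph has \emph{treewidth} at most $w$ if one can attach to the nodes of some tree sets of at most $w+1$ vertices, called \emph{bags}, so that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Let $s_w(n)$ be the least number of edges in an $n$-vertex graph that is universal for the $n$-vertex graphs of treewidth at most $w$. Improving on Kaul and Wood~\cite{KW}, it was shown in~\cite{BPP} that
\[
wn\ln(n/w)-O(wn)\le s_w(n)\le\frac{19}{6\ln3}(w+1)n\ln(n/w)+O(wn).
\]
By Theorem~\ref{thm:main} the lower bound is the truth for $w=1$. Our second result says that for $w\ge3$ not even its leading constant is correct.

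\begin{theorem}\label{thm:tw}
For every $w\ge3$ there is $\varepsilon_w>0$ such that $s_w(n)\ge(w+\varepsilon_w)\,n\ln n$ for all large $n$.
\end{theorem}

This too holds for host graphs with any number of vertices. We do not determine the leading constant for any $w\ge2$, and we do not know whether it equals $2$ when $w=2$.

\section{The construction \& proof overview}\label{sec:construction}

We write $|G|$ for the number of vertices of a graph $G$, and $[k]=\{1,\dots,k\}$. An \emph{embedding} is an injective map that sends edges to edges.

A tree vertex to which many small subtrees are attached needs a host vertex of large degree. Such vertices are responsible for the term $n\ln n$, and we provide for them with the following lemma.

\begin{lemma}\label{lem:nested}
Every set $\Omega$ with $N$ elements has partitions $\Omega=\Omega_{t,1}\cup\dots\cup\Omega_{t,t}$, one for each $t\in[N]$, such that
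\[
\big||\Omega_{t,s}|-N/t\big|<1\quad\text{for }s\le t\le N,
\qquad\text{and}\qquad
\Omega_{t+1,s}\subseteq\Omega_{t,s}\quad\text{for }s\le t<N.
\]
\end{lemma}

Suppose that for each $s\le k$ a vertex $z_s$ is joined to $\Omega_{s,s}$. This costs $N(\ln k+O(1))$ edges, and for every $t\le k$ the vertices $z_1,\dots,z_t$ can share $\Omega$ equally. This is the idea behind jump consistent hashing~\cite{LV}, and such partitions are also used in~\cite{HST}.

Our second tool is a graph that is less economical, but stays universal when most of its vertices are deleted. It is a variation on the recursive separator constructions of~\cite{CGP,BCLR}.

\begin{lemma}\label{lem:absorber}
Let $N$ be sufficiently large, let $Z\subseteq Y$ be sets with $|Y|=N$ and $|Z|\ge N/25$, and let $1\le r\le\sqrt N$. There are a graph $H$ on $Y$ with $O(N\ln^2N)$ edges and a set $R\subseteq Z$ of size $O(r\ln N)$ with the following property. If $Z\subseteq X\subseteq Y$, if $F$ is a forest with $|X|$ vertices, and if $M\subseteq V(F)$ has size at most $r$, then some embedding of $F$ into $H[X]$ maps $M$ into $R$.
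\end{lemma}

\paragraph{Blocks.}
Let $W_j=2^{1+2+\dots+j}$. A \emph{standard block} of level $0$ is a single vertex, and $n_0=1$. For $j\ge1$, a standard block of level $j$ is the disjoint union of $2^j$ standard blocks of level $j-1$, its \emph{children}, and a set of $d_j$ \emph{new} vertices, where
\[
d_j=\lceil j^{-6}\,2^jn_{j-1}\rceil\qquad\text{and}\qquad n_j=2^jn_{j-1}+d_j.
\]
Thus it has $n_j$ vertices and contains $W_j/W_i$ blocks of level $i\le j$. We also call a block of level $j$ a \emph{$j$-block}. Its new vertices have \emph{level} $j$, and the vertex of a $0$-block has level $0$. The sequence $n_j/W_j$ is increasing. It is also bounded, since the ratio of consecutive terms is at most $1+j^{-6}+1/W_j$.

Given a large $n$, choose $J$ with $n_J\le n<n_{J+1}$. The vertex set of our graph is the \emph{top block}, which has level $J$ and is not called standard. Its children are $\lfloor n/((1+J^{-6})n_{J-1})\rfloor$ standard blocks of level $J-1$, and it has as many new vertices as are needed to make $n$ vertices in total. If $B$ is any block of level $j\ge1$, with $b(B)$ children and $d(B)$ new vertices, then
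\begin{equation}\label{eq:block}
W_j\le|B|=O(W_{j+1}),\qquad b(B)\ge2^j,\qquad d(B)=(1+o(1))\,j^{-6}|B|.
\end{equation}
Here and up to the end of Section~\ref{sec:other}, $o(\cdot)$ refers to the level tending to infinity and $O(\cdot)$ hides absolute constants. We fix a constant $j_0$ so large that all estimates that hold for large levels are valid from level $j_0-12$ on, and we assume that $J>j_0$. Implied constants depend on $j_0$ only when we count the edges. The \emph{cells} of a block of level $j>j_0$ are the $(j-8)$-blocks inside it.

\paragraph{Owners.}
Number the children of every standard block. Let $C$ be a block, and let $\ell\le J-1$ exceed its level. The \emph{digit} $a_\ell(C)\in[2^\ell]$ is the number of that child of the $\ell$-block around $C$ which contains $C$. For $j_0-2\le i\le J-1$, the \emph{$i$-key} of a block $C$ of level at most $i-5$ is
\[
\big(a_i(C),a_{i-2}(C),a_{i-4}(C)\big)\in\Omega^i:=[2^i]\times[2^{i-2}]\times[2^{i-4}].
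\]
Note that $|\Omega^i|=2^{3i-6}$, and that $i$-keys and $(i+1)$-keys use disjoint sets of digits. Fix partitions $(\Omega^i_{t,s})$ of $\Omega^i$ as in Lemma~\ref{lem:nested}. For an $i$-block $A$, let $A_{t,s}$ be the union of the $(i-5)$-blocks in $A$ whose $i$-key lies in $\Omega^i_{t,s}$. Put $T_i=2^{2i-1}$ and choose $T_i$ new vertices $z_1(A),\dots,z_{T_i}(A)$ of $A$. These are the \emph{owners} of $A$.

The top block gets owners of a different kind. Each of its children contains $N_J:=W_{J-1}/W_{J-8}=2^{7J-28}$ of its cells. In every child we label these cells bijectively by the elements of one set $\Omega$, and we fix partitions $(\Omega_{t,s})$ as in Lemma~\ref{lem:nested}. Let
\[
k=\lfloor n/W_{J-3}\rfloor=O(2^{4J})
\]
and choose $k+1$ new vertices $z_0,z_1,\dots,z_k$ of the top block, the \emph{top owners}.

\paragraph{Absorbers and hubs.}
Let $B$ be a block of level $j>j_0$. Let $Y(B)$ be the set of its vertices of level at least $j-8$, and let $Z(B)$ consist of $\lfloor d(B)/2\rfloor$ of its new vertices, none of them a top owner. By~\eqref{eq:block},
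\[
d(B)\le|Y(B)|\le(9+o(1))\,d(B)\qquad\text{and}\qquad r(B):=3|B|/W_{j-11}=O(2^{12j}).
\]
So Lemma~\ref{lem:absorber} applies to $Y(B)$, $Z(B)$ and $r(B)$. It yields a graph $H(B)$, the \emph{absorber} of $B$, and a set $R(B)$.

The set $Q(B)$ of \emph{hubs} of $B$ consists of $R(B)$, the owners of all blocks of levels $j-3,j-2,j-1$ inside $B$ and, if $B$ is the top block, the top owners. For blocks $B$ of level at most $j_0$ we put $Q(B)=B$. Finally, if $B$ has level $j>j_0$, let $K(B)$ be the union of the sets $Q(B')$ over all blocks $B'\subseteq B$ of level at least $j-7$, including $B$ itself.

\begin{definition}
The graph $U_n$ has the top block as its vertex set, and the following edges.
\begin{enumerate}[label=\textup{(Type \arabic*)},leftmargin=50pt,itemsep=1pt]
\item\label{type1} Every $j_0$-block is a clique, and so is $K(B)$ for every block $B$ of level greater than $j_0$.
\item\label{type2} For every block $B$ of level greater than $j_0$, all edges of $H(B)$ are present.
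\item\label{type3} Let $A$ be an $i$-block with $j_0-2\le i\le J-1$. If $s>2^i$ and $i\le J-2$, then $z_s(A)$ is joined to all of $A_{s,s}$. Otherwise $z_s(A)$ is joined to all of $A_{T_i,s}$.
\item\label{type4} The top owner $z_0$ is joined to all other vertices. For $s\in[k]$, the top owner $z_s$ is joined to all vertices in those cells of the top block whose label lies in $\Omega_{s,s}$.
\end{enumerate}
\end{definition}

The point of the \ref{type3} edges is that the first $2^i$ terms of the harmonic sum are left out. The owners of the next level will do the work of these missing vertices. Level $i$ therefore contributes only $\ln2^{i-1}+O(2^{-i})$ edges per vertex, which leads to the following count.

\begin{lemma}\label{lem:size}
The graph $U_n$ has at most $n\ln n+O(n)$ edges.
\end{lemma}

Universality is proved by induction over the levels. The statement leaves some room for the size of the forest, but it demands that all vertices of the block except the new ones are used.

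\begin{lemma}\label{lem:embedding}
Let $B$ be a block of level $j\ge j_0-7$, let $F$ be a forest, and let $M\subseteq V(F)$ with $|M|\le2|B|/W_{j-4}$. Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item\label{case:a} $B$ is standard, $n_j-d_j/2\le|F|\le n_j$, and every component of $F$ has at most $W_{j-3}$ vertices.
\item\label{case:b} $B$ is the top block and $|F|=n$.
\end{enumerate}
Then there is an embedding of $F$ into $U_n[B]$ that maps $M$ into $Q(B)$ and whose image contains all vertices of $B$ of level less than $j$.
\end{lemma}

Case~\ref{case:b} with $M=\emptyset$ shows that $U_n$ contains every forest on $n$ vertices. With Lemma~\ref{lem:size} we obtain $s(n)\le n\ln n+O(n)$. Since $s(n)\ge n\ln n-O(n)$ by~\cite[Theorem~1]{GLST}, this proves Theorem~\ref{thm:main}.

\paragraph{Outline.} Section~\ref{sec:embedding} contains the proof of Lemma~\ref{lem:embedding}. The auxiliary lemmas and the edge count are proved in Section~\ref{sec:other}. Section~\ref{sec:tw}, which is independent of the rest, is devoted to Theorem~\ref{thm:tw}.

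\section{Proof of Lemma~\ref{lem:embedding}}\label{sec:embedding}

We use induction on $j$. If $j\le j_0$, then $B$ is a clique and $Q(B)=B$, so any injection whose image contains the $n_j-d_j$ vertices of level less than $j$ will do. From now on let $j>j_0$, and write
\[
b=b(B),\qquad d=d(B),\qquad\tau=W_{j-11},\qquad\mu=n_{j-8}-d_{j-8}/4.
\]
Here $\mu$ is the middle of the range of sizes that case~\ref{case:a} allows for a cell, and $\tau$ is the corresponding bound on the components. We have $W_{j-8}\le\mu\le n_{j-8}$ and $\tau\le2^{-j}\mu$.

The plan is to split $F$ into pieces, to fill each child of $B$ with pieces of one kind, and to put everything else into the absorber.

\subsection{Splitting forests}

We start from a standard separator lemma; a version for trees is~\cite[Lemma~2]{HST}.

\begin{lemma}\label{lem:sep}
Let $F$ be a forest, $M\subseteq V(F)$ and $L\ge1$. There is a set $S\supseteq M$ of at most $2(|M|+|F|/L)$ vertices such that every component of $F-S$ has at most $L$ vertices and sends at most two edges to $S$. At most $|S|$ components send two edges to $S$.
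\end{lemma}

Apply it with $L=W_{j-4}$, so that $|S|\le6|B|/W_{j-4}$. A component of $F-S$ is \emph{pendant} if it has at most $\tau$ vertices and sends exactly one edge to $S$. Otherwise it is \emph{loose}. For $v\in S$, let $P_v$ be the union of the pendant components attached to $v$. We call the subtree formed by $v$ and $P_v$ a \emph{unit}, with \emph{centre} $v$ and \emph{weight} $|P_v|$. The units and the loose components are the \emph{pieces}. They partition $V(F)$.

A \emph{terminal} is a vertex of $S$, or a vertex of a loose component that has a neighbour in $S$. Every edge between two different pieces joins two terminals. A loose component has at most two terminals. If it has any, then it has more than $\tau$ vertices or sends two edges to $S$. Hence
\begin{equation}\label{eq:terminals}
\text{the number of terminals is at most }|S|+2\big(|F|/\tau+|S|\big)\le r(B).
\end{equation}
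Our embedding will obey the following rule.
\begin{equation}\label{eq:rule}
\text{All terminals are mapped into $K(B)$, and the vertices of $S$ are mapped into $Q(B)$.}
\end{equation}

We sort most of the pieces into $O(j^8)$ \emph{classes}.
\begin{itemize}[itemsep=1pt]
\item For $j-7\le i\le j-1$, the \emph{loose class $i$} consists of the loose components with more than $W_{i-4}$ and at most $W_{i-3}$ vertices. The \emph{loose class $j-8$} consists of the components with at most $\tau=W_{j-11}$ vertices that send no edge to $S$.
\item Split $(n_{j-5},W_{j-3}]$ into $O(j^8)$ intervals $(x,x']$ with $x'\le(1+j^{-7})x$. The units whose weight lies in one such interval form the \emph{unit class $x$}.
\end{itemize}
A unit of weight greater than $W_{j-3}$ is \emph{giant}. Giant units occur only in case~\ref{case:b}, and there are at most $k$ of them. All remaining pieces are \emph{exceptional}. They are the units of weight at most $n_{j-5}$, and the components with at most $\tau$ vertices that send two edges to $S$. By~\eqref{eq:block}, their total size is at most
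\begin{equation}\label{eq:exceptional}
|S|\,(1+n_{j-5}+\tau)=O(2^{-j}|B|)=o(d).
\end{equation}

\subsection{Filling a child}

We say that a cell or a child of $B$ is \emph{filled} once all its vertices of level less than $j-8$ are used.

\begin{observation}\label{obs:cells}
Let $\mathcal C$ be a non-empty set of cells, and let $P$ be a forest whose components have at most $\tau$ vertices. If $\big||P|/|\mathcal C|-\mu\big|\le d_{j-8}/8$, then $P$ has an embedding into the union of the cells in $\mathcal C$ that fills them all. In particular, this holds if $|P|=(1+O(j^{-7}))\,\mu|\mathcal C|$.
\end{observation}

\begin{proof}
List the components of $P$ in any order. For $1\le m<|\mathcal C|$, cut the list at the first point where the total size reaches $m|P|/|\mathcal C|$. This gives $|\mathcal C|$ forests whose sizes differ from $|P|/|\mathcal C|$ by at most $\tau\le d_{j-8}/8$, and so lie between $n_{j-8}-d_{j-8}/2$ and $n_{j-8}$. Embed one of them into each cell by the induction hypothesis. The last assertion holds because $d_{j-8}=(1+o(1))j^{-6}\mu$.
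\end{proof}

The next lemma is the only place where the \ref{type3} edges are needed. It is proved in Section~\ref{sec:regions}.

\begin{lemma}\label{lem:regions}
Let $A$ be a child of $B$, and let $y$ be a real number with $W_{j-5}\le yW_{j-8}\le W_{j-3}$. The cells in $A$ can be partitioned into \emph{regions} of $(1+O(2^{-j}))\,y$ cells each, with the following property. Every region has its own vertex in $Q(B)\cap A$, of level at least $j-3$, that is joined to all vertices in the cells of the region.
\end{lemma}

\begin{lemma}\label{lem:fill}
Let $A$ be a child of $B$. Every family of pieces from a single class with total size at least $2n_{j-1}$ has a subfamily that can be embedded into $A$ so that $A$ is filled and~\eqref{eq:rule} is obeyed.
\end{lemma}

\begin{proof}
First consider the loose class $i$. For each $i$-block in $A$ in turn, collect unused components from the family until their total size reaches $n_i-d_i/2$. Each component has at most $W_{i-3}\le d_i/2$ vertices, so the resulting forest has at most $n_i$ vertices. We do not run out of components, since the $i$-blocks in $A$ have at most $n_{j-1}$ vertices together. Each of these forests has at most $2n_i/W_{i-4}$ terminals, and none if $i=j-8$. Embed it into its $i$-block $B'$ by the induction hypothesis, with its terminals in the role of $M$. They land in $Q(B')$, which is a subset of $K(B)$ for $i\ge j-7$. All vertices of $A$ of level less than $i$ are used, so $A$ is filled.

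Now consider the unit class $x$. We may apply Lemma~\ref{lem:regions} with $y=x/\mu$, because
\[
\frac{W_{j-5}}{W_{j-8}}\le\frac{n_{j-5}}{n_{j-8}}\le\frac x\mu\le\frac{W_{j-3}}{W_{j-8}}.
\]
There are at most $n_{j-1}/\mu$ cells in $A$, and hence at most $(1+o(1))n_{j-1}/x$ regions. The family contains at least $(2-o(1))n_{j-1}/x$ units, so we can select a different unit for each region. Map its centre $v$ to the vertex that belongs to the region. This vertex lies in no cell, as its level is at least $j-3$. Since $|P_v|=(1+O(j^{-7}))x$, Observation~\ref{obs:cells} embeds $P_v$ into the region and fills its cells. The edges between $v$ and $P_v$ are present by Lemma~\ref{lem:regions}.
\end{proof}

\subsection{Main proof of Lemma~\ref{lem:embedding}}

We build the embedding in three steps. The first is needed only in case~\ref{case:b}.

\paragraph{Step 1: the giant units.}
Here $j=J$. Let $v_1,\dots,v_g$ be the centres of the giant units, with weights $p_1\ge\dots\ge p_g$, where $g\le k$. Write $N=N_J$, note that $N\mu\le n_{J-1}\le2^{-J}n$, and put
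\[
c=\min\Big\{b,\ \Big\lfloor\frac{p_1+\dots+p_g}{N\mu}\Big\rfloor\Big\}.
\]
We fill $c$ children with giant units; if $c=0$ there is nothing to do. Let $q$ be maximal with $p_1+\dots+p_q<cN\mu$, so that $0\le q<g$. As in~\cite[Lemma~5]{HST}, we write the decreasing sequence of weights as a combination of constant sequences. With $p'_t=p_t$ for $t\le q$ and $p'_{q+1}=0$, define
\[
\lambda_t=\frac{t\,(p'_t-p'_{t+1})}{cN\mu}\quad\text{for }t\in[q],
\qquad\text{and}\qquad
\lambda_0=1-\sum_{t\in[q]}\lambda_t=1-\frac{p_1+\dots+p_q}{cN\mu}.
\]
These numbers are non-negative, and $\lambda_0\le p_{q+1}/(cN\mu)$ by the choice of $q$.

Each of the $cN$ cells in the chosen children now distributes a total mass of $1$. It sends $\lambda_0$ to $z_0$ and, for each $t\in[q]$, it sends $\lambda_t$ to the top owner $z_s$ for which its label lies in $\Omega_{t,s}$. Since $\Omega_{t,s}\subseteq\Omega_{s,s}$, a cell sends mass only to top owners that are joined to all its vertices by \ref{type4} edges. The vertex $z_0$ receives mass at most $p_{q+1}/\mu$. As $k/N=O(2^{-J})$, the vertex $z_s$ with $s\in[q]$ receives
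\[
\sum_{t=s}^q\lambda_t\,c\,|\Omega_{t,s}|=(1+O(2^{-J}))\sum_{t=s}^q\frac{\lambda_tcN}{t}=(1+O(2^{-J}))\,\frac{p_s}{\mu}.
\]
By the integrality theorem for network flows, we can give each cell entirely to one top owner to which it sends positive mass, so that the number $m_s$ of cells given to $z_s$ differs from the mass received by $z_s$ by less than $1$. Every giant weight exceeds $W_{J-3}\ge2^J\mu$, and therefore
\[
p_s=(1+O(2^{-J}))\,m_s\mu\quad\text{for }s\in[q],\qquad\text{and}\qquad m_0\mu\le p_{q+1}+\mu\le(1+2^{-J})\,p_{q+1}.
\]
For $s\in[q]$, map $v_s$ to $z_s$ and embed $P_{v_s}$ into the cells of $z_s$ by Observation~\ref{obs:cells}. Map $v_{q+1}$ to $z_0$. If $m_0\ge1$, choose a union of components of $P_{v_{q+1}}$ with $(1+O(2^{-J}))m_0\mu$ vertices: take all of them if $p_{q+1}\le m_0\mu$, and otherwise take a union whose size is within $\tau$ of $m_0\mu$. Embed it into the cells of $z_0$, again by Observation~\ref{obs:cells}.

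The $c$ children are now filled, rule~\eqref{eq:rule} is obeyed, and $(1+O(2^{-J}))cN\mu$ vertices have been placed in cells. If $c<b$, including the case $c=0$, then $p_1+\dots+p_g<(c+1)N\mu$. In this case the number of vertices of giant units that are not yet embedded is at most
\begin{equation}\label{eq:giants}
N\mu+O(2^{-J}n)+k=o(d).
\end{equation}

\paragraph{Step 2: the other children.}
Suppose that some child is still untouched. So far we have used at most $(b-1)n_{j-1}$ vertices in children, and $o(d)$ top owners. Since $|F|\ge bn_{j-1}+d/2$, at least $d/2-o(d)$ vertices of $F$ are not yet embedded. By~\eqref{eq:exceptional} and~\eqref{eq:giants}, at least $d/4$ of them lie in pieces that belong to a class. So in one of the $O(j^8)$ classes the unused pieces have total size
\[
\Omega(d/j^8)=\Omega(j^{-14}\,2^jn_{j-1})\ge2n_{j-1},
\]
and Lemma~\ref{lem:fill} fills the child. We repeat this until all children are filled.

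\paragraph{Step 3: absorption.}
Let $F^*$ be the forest induced by the vertices that are not yet embedded, and let $X_0$ be the set of unused vertices of $B$ of level less than $j$. All children are filled, so $X_0\subseteq Y(B)$. We claim that there is a set $X$ of unused vertices with
\[
X_0\cup Z(B)\subseteq X\subseteq Y(B)\qquad\text{and}\qquad|X|=|F^*|.
\]
In case~\ref{case:b} take all unused vertices. They include $Z(B)$, because the only new vertices used so far are top owners. In case~\ref{case:a} no new vertex has been used, so
\[
|F^*|=|F|-(bn_{j-1}-|X_0|)\in\big[\,|X_0|+d/2,\ |X_0|+d\,\big].
\]
As $|Z(B)|\le d/2$, we obtain $X$ by adding a suitable number of new vertices to $X_0\cup Z(B)$.

By~\eqref{eq:terminals} and Lemma~\ref{lem:absorber}, the \ref{type2} edges give an embedding of $F^*$ onto $X$ that maps the terminals of $F^*$ into $R(B)\subseteq Q(B)$. Now $F$ is mapped injectively into $B$, all vertices of level less than $j$ are used, and~\eqref{eq:rule} holds. In particular, $M\subseteq S$ is mapped into $Q(B)$.

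It remains to check the edges. An edge between two pieces joins two terminals, so its image lies in the clique $K(B)$. Every piece was embedded as a whole together with its edges, except possibly the unit of $v_{q+1}$. In that unit each pendant component was embedded as a whole, and the centre sits at $z_0$, which is adjacent to everything. This completes the proof.\qed

\section{Other proofs}\label{sec:other}

We still have to prove Lemmas~\ref{lem:nested}, \ref{lem:absorber}, \ref{lem:size}, \ref{lem:sep} and~\ref{lem:regions}.

\subsection{Proof of Lemma~\ref{lem:nested}}

For $s\le t\le N$, let $m_{t,s}=\lceil(N-s+1)/t\rceil$ be the number of integers in $[N]$ that are congruent to $s$ modulo $t$. For fixed $t$ these numbers add up to $N$ and differ from $N/t$ by less than $1$. Moreover, $m_{t+1,s}\le m_{t,s}$. Start with $\Omega_{1,1}=\Omega$. Given the $t$-th partition, with parts of sizes $m_{t,s}$, shrink each $\Omega_{t,s}$ to a set $\Omega_{t+1,s}$ of size $m_{t+1,s}$, and let $\Omega_{t+1,t+1}$ consist of the discarded elements.\qed

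\subsection{Proof of Lemma~\ref{lem:absorber}}

We first note that the vertices of a forest with $m\ge1$ vertices can be ordered so that, for every initial segment, some set of at most $\log_2m$ vertices meets all edges leaving the segment. This follows by induction on $m$, the case $m=1$ being trivial. If the forest is disconnected, concatenate the orders of its components; an initial segment splits at most one of them. If it is a tree, start with a vertex whose removal leaves components with at most $m/2$ vertices, and continue with the orders of these components.

\paragraph{The graph.}
Let $\sigma=4\lceil\log_2N\rceil+4$, and let $D$ be maximal with $\sigma(2^{D+1}-1)\le|Z|$. Assign to the nodes $x$ of a complete binary tree of depth $D$ pairwise disjoint sets $Z_x\subseteq Z$ of size $\sigma$. Distribute the other elements of $Y$ as evenly as possible among the leaves. Let $Y_x$ be the set of all elements assigned to $x$ or to its descendants. If $x$ has depth $e$, then
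\[
|Y_x|\le(N+2^D)/2^e\le2N/2^e.
\]
Since $\sigma2^{D+2}>|Z|\ge N/25$, we have $|Y_x|\le200\sigma$ for every leaf $x$.

In $H$, the set $Y_x$ is a clique for every leaf $x$, and for every inner node $x$ each vertex of $Z_x$ is joined to all other vertices of $Y_x$. This makes at most $(D+200)\sigma N=O(N\ln^2N)$ edges. Put $\rho=25r/N$, so that $200\sigma\rho<1$ for large $N$. Let $R$ be the union of the sets $Z_x$ with $\rho|Y_x|\ge1$. The depth $e$ of such a node satisfies $2^e\le2\rho N$, so $|R|\le4\rho N\sigma=O(r\ln N)$.

\paragraph{The embedding.}
Fix $X$. We prove the following for every node $x$, working upwards from the leaves: \emph{every forest $F_x$ with $|X\cap Y_x|$ vertices, at most $\rho|F_x|$ of which are marked, has an embedding into $H[X\cap Y_x]$ that maps the marked vertices into $R$.} For the root this gives the lemma, as $r\le\rho|Z|\le\rho|X|$.

If $x$ is a leaf, then $Y_x$ is a clique and no vertex is marked. So let $x$ have children $x_1,x_2$, and put $m_i=|X\cap Y_{x_i}|+\sigma/2$. Since $Z_x\subseteq X$, we have $m_1+m_2=|F_x|$. Order $F_x$ as above and close the order to a cycle. Let $\nu$ be the number of marked vertices. A cyclic interval of length $m_1$ contains on average $\nu m_1/|F_x|$ marked vertices, and shifting the interval by one position changes this number by at most one. So for some such interval $I_1$ the number is within $1$ of the average. If $I_2$ denotes the complement of $I_1$, then $I_i$ has $m_i$ vertices, at most $\rho m_i+1$ of which are marked.

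One of $I_1,I_2$ is the difference of two initial segments. Hence a set $C$ of at most $2\log_2N\le\sigma/2-2$ vertices meets all edges between $I_1$ and $I_2$. Remove exactly $\sigma/2$ vertices from each $I_i$, among them $C\cap I_i$ and two marked vertices (or all marked vertices, if there are fewer). What remains is a forest $F_{x_i}$ with $|X\cap Y_{x_i}|$ vertices. Either none of them is marked, or at most
\[
\rho m_i-1\le\rho(m_i-\sigma/2)=\rho|F_{x_i}|
\]
are. No edge joins $F_{x_1}$ to $F_{x_2}$. Embed these two forests by induction, and map the $\sigma$ removed vertices onto $Z_x$. If one of the removed vertices is marked, then $\rho|Y_x|\ge\rho|F_x|\ge1$, and so $Z_x\subseteq R$.\qed

\subsection{Proof of Lemma~\ref{lem:size}}

We use throughout that blocks of the same level are disjoint, so their sizes add up to at most $n$.

The cliques on the $j_0$-blocks have $O(n)$ edges. Let $B$ be a block of level $j>j_0$. By~\eqref{eq:block} we have $\ln|B|=O(j^2)$, and so $|R(B)|=O(2^{13j})$. There are $O(2^{4j})$ blocks of levels $j-3,j-2,j-1$ in $B$, each with at most $2^{2j}$ owners, and $k=O(2^{4J})$. Thus $|Q(B)|=O(2^{13j})$, which trivially holds for levels up to $j_0$ as well. As $B$ contains $O(2^{8j})$ blocks of level at least $j-7$, we get $|K(B)|=O(2^{21j})$. Since $|B|\ge2^{j(j+1)/2}$, the clique $K(B)$ has $O(|B|/j^2)$ edges. The absorber $H(B)$ has
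\[
O\big(j^{-6}|B|\cdot\ln^2|B|\big)=O(|B|/j^2)
\]
edges. Summing over all blocks, there are $O(n)$ edges of \ref{type1} and \ref{type2}.

Let $A$ be an $i$-block with $j_0-2\le i\le J-1$. All keys occur equally often in $A$, so $|A_{t,s}|\le n_i(1/t+1/|\Omega^i|)$. If $i\le J-2$, then the number of \ref{type3} edges added for $A$ is at most
\[
n_i\bigg(\frac{2^i}{T_i}+\sum_{s=2^i+1}^{T_i}\frac1s+\frac{T_i}{|\Omega^i|}\bigg)\le n_i\big(\ln2^{i-1}+O(2^{-i})\big).
\]
If $i=J-1$, it is at most $n_i$, because the sets $A_{T_i,s}$ are disjoint. So the number of \ref{type3} edges is at most
\[
n+n\sum_{i=1}^{J-2}\big(\ln2^{i-1}+O(2^{-i})\big)=n\ln W_{J-3}+O(n).
\]
Finally, the number of \ref{type4} edges is at most
\[
n+n\sum_{s=1}^k\Big(\frac1s+\frac1{N_J}\Big)\le n\ln k+3n\le n\ln\frac n{W_{J-3}}+3n.
\]
These bounds add up to $n\ln n+O(n)$.\qed

\subsection{Proof of Lemma~\ref{lem:sep}}

Root every component of $F$. As long as possible, select a deepest vertex whose subtree in the current forest has more than $L$ vertices, and delete that subtree. At most $|F|/L$ vertices are selected, and removing them from $F$ leaves components with at most $L$ vertices. Take the selected vertices together with $M$, and add the lowest common ancestor of every two of them that lie in the same tree. This at most doubles their number, and the resulting set $S$ is closed under taking lowest common ancestors.

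Let $C$ be a component of $F-S$. At most one vertex of $C$ has its parent in $S$. Also, at most one vertex of $S$ has its parent in $C$, since the lowest common ancestor of two such vertices would lie in $C$. So $C$ sends at most two edges to $S$. If it sends two, then it contains the parent of a vertex of $S$, and this happens for at most $|S|$ components.\qed

\subsection{Proof of Lemma~\ref{lem:regions}}\label{sec:regions}

Choose $i\in\{j-3,j-2\}$ with $W_{i-2}\le yW_{j-8}\le W_{i-1}$. Then $j_0-2\le i\le J-2$. Moreover, $j-8\le i-5$, so every cell has an $i$-key and an $(i+1)$-key. An $i$-block contains $m=W_i/W_{j-8}$ cells. Put $t=\lfloor m/y\rfloor$. Then
\[
2^i\le t\le T_i,\qquad\frac mt=(1+O(2^{-j}))\,y,\qquad\text{and}\qquad\frac{|\Omega^i_{t,s}|}{|\Omega^i|}=\frac{1+O(2^{-j})}{t}\quad\text{for }s\in[t],
\]
where the last estimate uses $T_i/|\Omega^i|=2^{5-i}$. Every cell in $A$ lies in exactly one $(i+1)$-block $A^+\subseteq A$, and we partition the cells of each such block separately.

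For every child $A'$ of $A^+$ and every $s$ with $2^i<s\le t$, the cells in $A'_{t,s}$ form a region. It has $(1+O(2^{-j}))m/t$ cells. We assign to it the owner $z_s(A')$, which is joined to all of $A'_{s,s}\supseteq A'_{t,s}$.

The remaining cells of $A^+$ are those whose $i$-key lies in $\Omega^i_{t,1}\cup\dots\cup\Omega^i_{t,2^i}$. For each $s\in[T_{i+1}]$, the remaining cells that lie in $A^+_{T_{i+1},s}$ form a region. We assign to it the owner $z_s(A^+)$, which is joined to all of $A^+_{T_{i+1},s}$ in either case of the definition. The $i$-key and the $(i+1)$-key use disjoint digits. So, for a uniformly random one of the $2^{i+1}m$ cells in $A^+$, the two keys are independent and uniformly distributed. Since $T_{i+1}=2^{2i+1}$ divides $|\Omega^{i+1}|$, the number of cells in the region is
\[
2^{i+1}m\cdot\frac1{2^{2i+1}}\cdot(1+O(2^{-j}))\frac{2^i}{t}=(1+O(2^{-j}))\,\frac mt.
\]
The assigned owners are distinct. They belong to blocks of levels $j-3,j-2,j-1$ inside $A$, and hence to $Q(B)\cap A$.\qed

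\section{Proof of Theorem~\ref{thm:tw}}\label{sec:tw}

Fix $w\ge3$ and put $\gamma=(2w-1)/w^2$. Since $w^2-3w+1>0$, we have
\begin{equation}\label{eq:gamma}
\frac1{w-1}<\gamma<1.
\end{equation}
Suppose that the theorem fails. Then, along some sequence $n\to\infty$, there are graphs $U$ with at most $(w+o(1))n\ln n$ edges that contain every graph of treewidth at most $w$ with at most $n$ vertices. All asymptotic notation in this section refers to this sequence.

We play two families of graphs against each other. The first is the one behind the lower bounds in~\cite{KW,BPP}. It forces two vertices of $U$ with similar degrees to have a large common neighbourhood. The second forbids this.

\subsection{Two test graphs}

Let $\ln^3n\le y\le n/\ln n$; all estimates will be uniform in $y$. Put $\eta=(\ln n)^{-1/2}$ and $q=\lceil(1+\eta)y/w^2\rceil$. Both test graphs are bipartite. They consist of \emph{centres} and of \emph{satellites}, and every satellite has degree $w$.

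The graph $G_1(y)$ is the disjoint union of as many copies of $K_{w,w^2q}$ as fit into $n$ vertices. It has $(1+o(1))n/y$ components and treewidth at most $w$.

The graph $G_2(y)$ has centres $1,\dots,m$, where $m=\lfloor n/(wq+1)\rfloor$. For every $i\in[m-w]$ and $a\in[w]$ it has $q$ satellites with neighbourhood $\{i,\dots,i+w\}\setminus\{i+a\}$. It has at most $n$ vertices. Its treewidth is at most $w$: take the path of bags $\{i,\dots,i+w\}$ and attach, for each satellite, a bag consisting of the satellite and its neighbours. A centre $c$ with $w<c\le m-w$ has $(w+w(w-1))q=w^2q$ satellites. Two centres $c<c'$ lie together in at most $w-1$ of the above neighbourhoods with $i=c$, and in at most $w-2$ for each of the at most $w-1$ values of $i$ with $c'-w\le i<c$. So they share at most $(w-1)^2q$ satellites.

Let $H$ be the set of vertices of $U$ with degree at least $\ln^2n$, so that $|H|=O(n/\ln n)$. For $v\in H$, let $N_v$ be the set of neighbours of $v$ outside $H$. Put
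\[
A(y)=\{v\in H:|N_v|\ge y\}.
\]
Fix copies of $G_1(y)$ and $G_2(y)$ in $U$. Call a centre \emph{good} if it has $w^2q$ satellites and at most $\eta y$ of them lie in $H$. In either copy, at most $2w+w|H|/(\eta y)=o(n/y)$ centres are not good. We obtain the following.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item\label{test1} Each of the two copies has $(1+o(1))wn/y$ good centres, and all of them lie in $A(y)$.
\item\label{test2} If $u,v$ are good centres in the same component of $G_1(y)$, then $|N_u\cap N_v|\ge y$.
\item\label{test3} If $u\ne v$ are good centres of $G_2(y)$, then
\[
|N_u\cup N_v|\ge\big(2w^2-(w-1)^2\big)q-2\eta y\ge(1+\gamma-o(1))\,y.
\]
\end{enumerate}

\subsection{A scale without slack}

By~\ref{test1} there is $\theta=o(1)$ such that $f(y):=|A(y)|-(w-\theta)n/y\ge0$ for all $y$ in our range. On the other hand, $\int_0^\infty|A(y)|\,dy=\sum_{v\in H}|N_v|$ is at most the number of edges of $U$. Therefore
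\[
\int_{\ln^3n}^{n/\ln n}f(y)\,dy=o(n\ln n).
\]
The range contains $\Omega(\ln n)$ disjoint intervals of the form $[x/2,2x]$. We fix one on which the integral of $f$ is $o(n)$. Since $|A(y)|$ is non-increasing, for fixed $\lambda\in[1,2]$ and $0<\delta<1/2$ we get
\[
\delta x\,|A(\lambda x)|\le\int_{(\lambda-\delta)x}^{\lambda x}|A(y)|\,dy\le wn\ln\frac\lambda{\lambda-\delta}+o(n).
\]
As $\delta$ can be arbitrarily small, this and~\ref{test1} give
\begin{equation}\label{eq:tight}
|A(\lambda x)|=(1+o(1))\,\frac{wn}{\lambda x}\qquad\text{for every fixed }\lambda\in[1,2].
\end{equation}

By~\eqref{eq:gamma} we can choose constants $\beta,\varepsilon>0$ with $1/(w-1)<\beta$ and $\beta+\varepsilon<\gamma$. Let $\Lambda$ be the finite set of all numbers $(1+i\varepsilon)x\le2x$ with integer $i\ge0$. Call $v\in A(x)$ \emph{typical} if it is a good centre of both $G_1(y)$ and $G_2(y)$ for every $y\in\Lambda$ with $y\le|N_v|$. By~\ref{test1} and~\eqref{eq:tight}, all but $o(n/x)$ vertices of $A(x)$ are typical. Using~\eqref{eq:tight} again, the number of typical vertices in $A(x)\setminus A((1+\beta)x)$ is
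\[
\Big(\frac{w\beta}{1+\beta}+o(1)\Big)\frac nx.
\]
Since $\beta>1/(w-1)$, this exceeds the number of components of $G_1(x)$. So two of these vertices, say $u$ and $v$ with $|N_v|\le|N_u|$, are good centres in the same component. By~\ref{test2} we have $|N_u\cap N_v|\ge x$.

Let $y$ be the largest element of $\Lambda$ with $y\le|N_v|$. Then $y\ge x$ and $|N_v|<y+\varepsilon x$. Both $u$ and $v$ are good centres of $G_2(y)$, so~\ref{test3} yields
\[
(1+\gamma-o(1))\,y\le|N_u\cup N_v|\le(1+\beta)x+(y+\varepsilon x)-x\le(1+\beta+\varepsilon)\,y.
\]
This contradicts $\beta+\varepsilon<\gamma$ and proves Theorem~\ref{thm:tw}.\qed

\end{document}
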